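\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ESD}{ESD}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\A}{\mathbf A}
\newcommand{\Adj}{\mathbb A}
\newcommand{\Ver}{\mathbf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\St}{\mathrm S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The spectrum of kernel-based random graphs for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

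\begin{abstract}
Give the vertices of the $d$-dimensional discrete torus i.i.d.\ Pareto weights of index $\tau-1$, and join $i$ and $j$ with probability $1\wedge (W_i\vee W_j)(W_i\wedge W_j)^\sigma\|i-j\|^{-\alpha}$. Cipriani, Hazra, Malhotra and Salvi proved that the empirical spectral distribution of the scaled adjacency matrix converges in probability when $\alpha<d$, $\tau>2$ and $0<\sigma<\tau-1$. We prove almost sure convergence for all $\alpha>0$, $\tau>1$ and $\sigma\ge0$. For $\alpha\le d$ the limit has a bounded density and is characterised by a quadratic vector equation. We find its tail asymptotics, which change at $\sigma=\tau-1$. For $\alpha>d$ the limit has a dense set of atoms whenever the degrees are finite, so for $\tau\ge2$ atoms appear exactly when $\alpha>d$. This criterion fails for every $\tau<2$: there is then an interval of values $\alpha>d$ for which the limit has no atoms.
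\end{abstract}

\keywords{Empirical spectral distribution, kernel-based random graphs, scale-free percolation, integrated density of states}
\subjclass{05C80, 60B20, 60K35}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A kernel-based random graph (KBRG) is a spatial network in which edges are favoured by short distances and by large vertex weights. Given i.i.d.\ weights $(W_i)$, the edges are independent and
\begin{equation}\label{eq:connection}
\prob(i\leftrightarrow j\mid W_i,W_j)=\frac{\kappa(W_i,W_j)}{\|i-j\|^{\alpha}}\wedge1 .
\end{equation}
The constant kernel gives long-range percolation, and the product kernel gives a version of scale-free percolation \cite{DHH}. The kernels $\kappa_\sigma(x,y)=(x\vee y)(x\wedge y)^\sigma$ form a family that contains the latter; see \cite{JKM}.

The adjacency spectrum of KBRGs on the $d$-dimensional torus was first studied by Cipriani, Hazra, Malhotra and Salvi \cite{CHMS}, for Pareto weights of index $\tau-1$. Their main theorem gives a limiting spectral distribution $\mu_{\sigma,\tau}$, in probability, provided that
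\begin{equation}\label{eq:oldrange}
0<\alpha<d,\qquad \tau>2,\qquad 0<\sigma<\tau-1 .
\end{equation}
They show that $\mu_{\sigma,\tau}$ is absolutely continuous, study its tail for $\sigma=1$, and describe its Stieltjes transform for $\tau>3$ and $\sigma<\tau-2$. The case $\alpha>d$ is left open there. The Laplacian was subsequently treated in \cite{HM}. For inhomogeneous graphs without geometry see \cite{CHHS,Zhu}, and for fluctuations in sparse spatial graphs under moment conditions on the weights see \cite{HNOS}.

For locally finite graphs there is a well-developed theory. The integrated density of states of summable long-range percolation exists uniformly in the energy \cite{Sch,ASV}, and local convergence implies spectral convergence \cite{Bor}. In amenable settings, atoms come from finitely supported eigenfunctions \cite{CCFST,Ves,Sch,Vep}. This theory does not apply to KBRGs with $\alpha>d$ and $\alpha(\tau-1)\le d$, since every vertex of the infinite graph then has infinite degree.

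\smallskip
\noindent\textbf{Our contributions: results and proofs.} We remove all the restrictions in \eqref{eq:oldrange} and describe the limits that arise.
\begin{enumerate}[leftmargin=*]
\item Theorem~\ref{thm:main} gives almost sure convergence for every $\alpha>0$, $\tau>1$ and $\sigma\ge0$, in every dimension. As in \cite{CHMS}, we truncate the weights. There the error is measured in Hilbert--Schmidt norm, which requires moments. We measure it by eigenvalue interlacing, a standard device for heavy-tailed matrices, which requires none.
\item Theorem~\ref{thm:tail} gives the tail asymptotics of $\mu_{\sigma,\tau}$ for all $\sigma$ and $\tau$, and decides exactly which moments are finite. For $\sigma\le\tau-1$ the tail comes from stars centred at heavy vertices. For $\sigma>\tau-1$ it is governed by the self-similarity of the heavy part of the graph.
\item Theorem~\ref{thm:stieltjes} characterises the Stieltjes transform of $\mu_{\sigma,\tau}$ for all $\sigma$ and $\tau$, and bounds its density. Uniqueness follows from a sign argument in place of a contraction estimate.
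\item Theorem~\ref{thm:atoms} concerns the atoms for $\alpha>d$. With finite degrees we identify all of them, using the classical construction of antisymmetric eigenfunctions \cite{CCFST}. With infinite degrees we show that they can disappear completely. The proof adds vertices in order of increasing weight and shows that each new vertex is likely to lower the multiplicity of a given eigenvalue. Combining vertex exposure with a Littlewood--Offord bound is an idea of Costello, Tao and Vu \cite{CTV}. The additional ingredient here is a variance estimate showing that eigenspaces are spread out in space.
\end{enumerate}

\noindent\textbf{Outline of the article.} Section~\ref{sec:main} contains the model and the results, and Section~\ref{sec:prelim} the tools. Convergence is proved in Section~\ref{sec:lsd}. Sections~\ref{sec:tail} and~\ref{sec:stieltjes} study the limit for $\alpha\le d$, and Section~\ref{sec:atoms} studies it for $\alpha>d$.

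\section{Set-up and main results}\label{sec:main}

\subsection{Random graph models}
Fix $d\ge1$, $\alpha>0$, $\tau>1$ and $\sigma\ge0$, and write $\beta=\tau-1$.
\begin{itemize}[leftmargin=2em]
\item[(a)] \textbf{Vertex set:} $\Ver_N=(\Z/N\Z)^d$, with $n=N^d$ elements and the $\ell^1$ torus distance $\|i-j\|$.
\item[(b)] \textbf{Weights:} the $W_i$ are i.i.d.\ with law $\mu_W(\dd x)=\beta x^{-\beta-1}\one_{x\ge1}\,\dd x$.
\item[(c)] \textbf{Kernel:} $\kappa(x,y)=\kappa_\sigma(x,y)=(x\vee y)(x\wedge y)^\sigma$.
\item[(d)] \textbf{Edges:} given the weights, distinct vertices $i,j$ are joined independently with the probability $p_{ij}$ in \eqref{eq:connection}.
\end{itemize}
The same rule with the $\ell^1$ distance $|i-j|$ defines a graph on $\Z^d$. We also use the subgraph that it induces on the box $\Lambda_L=\{1,\dots,L\}^d$.

\subsection{Spectrum of a random graph}
The empirical spectral distribution $\ESD(M)$ of a real symmetric matrix $M$ is the uniform probability measure on its eigenvalues, counted with multiplicity. Let $\Adj_N$ be the adjacency matrix of the graph on $\Ver_N$. We use the scaling of \cite{CHMS},
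\[
\A_N=\frac{\Adj_N}{\sqrt{c_N}},\qquad c_N=\sum_{j\in\Ver_N\setminus\{0\}}\|j\|^{-\alpha}.
\]
The quantity $c_N$ has order $N^{d-\alpha}$ if $\alpha<d$ and order $\log N$ if $\alpha=d$. If $\alpha>d$, it tends to $c_\infty=\sum_{j\in\Z^d\setminus\{0\}}|j|^{-\alpha}$.

Let $\nu_L$ be the expected ESD of the unscaled adjacency matrix on $\Lambda_L$. We write $d_K$ for the Kolmogorov distance, that is, the supremum distance between distribution functions.

\subsection{Main results}
Almost sure statements hold for any joint realisation of the graphs for different $N$.

\begin{theorem}[Limiting spectral distribution]\label{thm:main}
For all $d\ge1$, $\alpha>0$, $\tau>1$ and $\sigma\ge0$, the measure $\ESD(\A_N)$ converges weakly, almost surely, to a deterministic probability measure.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item If $\alpha\le d$, the limit $\mu_{\sigma,\tau}$ depends neither on $\alpha$ nor on $d$.
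\item If $\alpha>d$, there is a probability measure $\nu$ such that $d_K(\nu_L,\nu)\to0$ and, almost surely, $d_K(\ESD(\Adj_N),\nu)\to0$. The limit of $\ESD(\A_N)$ is the image $\mu^{(\alpha)}_{\sigma,\tau}$ of $\nu$ under $x\mapsto x/\sqrt{c_\infty}$.
\item As $\alpha\downarrow d$, the measure $\mu^{(\alpha)}_{\sigma,\tau}$ converges weakly to $\mu_{\sigma,\tau}$.
\end{enumerate}
The same conclusions hold for any law of the weights on $[1,\infty)$ and any symmetric Borel kernel $\kappa\ge0$ that is bounded on bounded sets.
\end{theorem}

The next two theorems describe the limit for $\alpha\le d$.

\begin{theorem}[Tails and moments]\label{thm:tail}
Let $\beta=\tau-1>0$ and $\sigma\ge0$. As $s\to\infty$,
\[
\mu_{\sigma,\tau}(s,\infty)\sim
\begin{cases}
\big(\frac{\beta}{\beta-\sigma}\big)^{\beta}\,s^{-2\beta}&\text{if }\sigma<\beta,\\[2pt]
(2\beta\log s)^{\beta}\,s^{-2\beta}&\text{if }\sigma=\beta,\\[2pt]
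C_{\sigma,\tau}\,s^{-2\beta/(1+\sigma-\beta)}&\text{if }\sigma>\beta,
\end{cases}
\]
where $C_{\sigma,\tau}\in(0,\infty)$. In particular, for $p>0$, the $p$-th absolute moment of $\mu_{\sigma,\tau}$ is finite if and only if $p<2\beta/(1+(\sigma-\beta)_+)$.
\end{theorem}

Write $\St_\mu(z)=\int(x-z)^{-1}\mu(\dd x)$ for $z$ in the upper half-plane $\C^+$.

\begin{theorem}[Absolute continuity and Stieltjes transform]\label{thm:stieltjes}
Let $\tau>1$ and $\sigma\ge0$. The measure $\mu_{\sigma,\tau}$ is symmetric and has a density bounded by $\pi^{-1}\sqrt{(\tau-1)/\tau}$. There is a unique function $a:\C^+\times[1,\infty)\to\C^+$ that is analytic in $z$, Borel in $x$, purely imaginary when $z$ is, and satisfies
\begin{equation}\label{eq:qve}
a(z,x)\Big(z+\int\kappa(x,y)\,a(z,y)\,\mu_W(\dd y)\Big)=-1
\end{equation}
for all $z$ and $x$, with an absolutely convergent integral. Moreover,
\[
\St_{\mu_{\sigma,\tau}}(z)=\int a(z,x)\,\mu_W(\dd x).
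\]
\end{theorem}

We turn to $\alpha>d$. The degrees on $\Z^d$ are then almost surely finite if $\alpha(\tau-1)>d$ and almost surely infinite otherwise; see \eqref{eq:degree}. A \emph{totally real algebraic integer} is a root of a monic integer polynomial whose roots are all real. These numbers are dense in $\R$.

\begin{theorem}[Atoms]\label{thm:atoms}
Let $\alpha>d$, $\tau>1$ and $\sigma\ge0$, and let $\nu$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item If $\alpha(\tau-1)>d$, the atoms of $\nu$ are exactly the totally real algebraic integers.
\item There is $\eps_0=\eps_0(d,\sigma)>0$ such that $\nu$ has no atoms if $\tau<2$ and $\alpha\le d+\eps_0(2-\tau)$.
\item There is $\alpha_0=\alpha_0(d,\sigma)$ such that $\nu(\{-1\})>0$ if $\alpha(\tau-1)=d$ and $\alpha\ge\alpha_0$.
\end{enumerate}
\end{theorem}

\subsection{Discussion}
For $\tau\ge2$, Theorems~\ref{thm:stieltjes} and~\ref{thm:atoms} give a sharp transition: the limit is absolutely continuous if $\alpha\le d$, and has a dense set of atoms if $\alpha>d$. For $\tau<2$, the infimum $\alpha_c$ of the values of $\alpha$ at which the limit has an atom satisfies
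\[
d+\eps_0(2-\tau)\le\alpha_c\le d+\frac{d}{\tau-1}(2-\tau).
\]
Thus $\alpha_c-d$ is of exact order $2-\tau$ as $\tau\uparrow2$. Part (b) of Theorem~\ref{thm:atoms} shows that $\alpha>d$ is not sufficient for atoms, and part (c) shows that finite degrees are not necessary.

\begin{remark}[Finite degrees]
When $\alpha>d$ and $\alpha(\tau-1)>d$, the existence of $\nu$ can also be obtained from local convergence \cite{Bor}, which identifies it as the expected spectral measure at the origin. Our proof does not distinguish between finite and infinite degrees.
\end{remark}

\begin{remark}[The product kernel]\label{rem:two}
For $\sigma=1$ and $\tau>2$, the tail is derived in \cite[Theorem 2.2]{CHMS} from results on free multiplicative convolution \cite{KS}. Our constant is twice the one stated there. The discrepancy comes from the tail of $\mu_W\boxtimes\mu_W$ used in that proof, which should carry a factor $2$ because either factor can be large. In Section~\ref{sec:tail} this $2$ counts the ways of rooting a star.
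\end{remark}

\begin{remark}[What remains open]
We do not determine $\alpha_c$ exactly for $\tau<2$, nor whether the measure in Theorem~\ref{thm:atoms}(b) is absolutely continuous. We also do not decide whether $\nu$ has a continuous part in case (a), which is a question of mean quantum percolation \cite{BSV}. The constant $C_{\sigma,\tau}$ is obtained as a monotone limit, not in closed form.
\end{remark}

\section{Notation and preliminary lemmas}\label{sec:prelim}

\subsection{Notation}
By a \emph{kernel} we mean a symmetric Borel function $k:[1,\infty)^2\to[0,\infty)$ that is bounded on bounded sets. We put
\[
k_B=k\one_{B\times B},\qquad k^m=k_{[1,m]},\qquad \|k\|_*=\sup_x\int k(x,y)\,\mu_W(\dd y).
\]
All graphs on a given vertex set are built from the same weights and the same i.i.d.\ uniform variables $U_{ij}=U_{ji}\in(0,1)$. For the kernel $k$, we join $i\ne j$ when $U_{ij}\le k(W_i,W_j)\|i-j\|^{-\alpha}$. The scaled adjacency matrix on the torus is denoted by $\A_N[k]$, and $E^W$ is expectation given the weights.

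After ordering $\Ver_N$, we set
\begin{equation}\label{eq:exposure}
\omega_v=\big(W_v,(U_{vj})_{j<v}\big).
\end{equation}
These variables are independent, and changing $\omega_v$ affects only the weight of $v$ and the edges at $v$.

The L\'evy distance $d_L$ metrises weak convergence and satisfies $d_L\le d_K$. The distance $d_K$ is complete, and it is lower semicontinuous under weak convergence. Positive constants $c,C$ may change from line to line. We will use the elementary bounds
\begin{equation}\label{eq:kappabounds}
x\vee y\le\kappa(x,y)\le x^{\sigma\vee1}y\qquad(x,y\ge1).
\end{equation}

\subsection{Technical lemmas}
Let $\mathcal N_M(s)$ be the number of eigenvalues of $M$ larger than $s$. The following facts are classical; see \cite[Appendix A]{BS}.

\begin{lemma}[Cauchy, Weyl, Hoffman--Wielandt]\label{lem:matrix}
Let $M,M'$ be real symmetric $n\times n$ matrices.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
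\item If $M''$ is obtained from $M$ by deleting $r$ rows and the corresponding columns, then $0\le\mathcal N_M(s)-\mathcal N_{M''}(s)\le r$. Hence, if $M$ and $M'$ agree outside $r$ rows and the corresponding columns, then $d_K(\ESD(M),\ESD(M'))\le r/n$.
\item $\mathcal N_{M+M'}(s+t)\le\mathcal N_M(s)+\mathcal N_{M'}(t)$.
\item $d_L(\ESD(M),\ESD(M'))^3\le n^{-1}\Tr(M-M')^2$.
\end{enumerate}
\end{lemma}

The next lemma is the usual bounded-differences argument for spectral measures; compare \cite{GL}.

\begin{lemma}[Concentration]\label{lem:conc}
For every kernel $k$, almost surely $d_K(\ESD(\A_N[k]),\E\ESD(\A_N[k]))\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:matrix}(i), changing one $\omega_v$ changes the mass of any half-line by at most $1/n$. By McDiarmid's inequality \cite{BLM}, this mass deviates from its mean by more than $\eps$ with probability at most $2e^{-2n\eps^2}$. Apply this to the open and closed half-lines ending at the quantiles of orders $\eps,2\eps,\dots$ of the expected measure. Then $\prob(d_K>2\eps)\le4\eps^{-1}e^{-2n\eps^2}$, which is summable in $N$.
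\end{proof}

\begin{lemma}[{\cite[Theorem 2.1]{AEK}}]\label{lem:aek}
Let $k$ be a bounded kernel. For each $z\in\C^+$, equation \eqref{eq:qve} with $k$ in place of $\kappa$ has a unique bounded solution $a_k(z,\cdot)$ with values in $\C^+$. For every $x$, the function $a_k(\cdot,x)$ is the Stieltjes transform of a symmetric probability measure supported in $[-2\|k\|_*^{1/2},2\|k\|_*^{1/2}]$.
\end{lemma}

Let $\mu_k$ be the mixture of these measures over $x\sim\mu_W$. Expanding the equation at $z=\infty$ shows that their moments $m_{2p}(x)$ satisfy $m_0=1$ and
\[
m_{2p}(x)=\sum_{q+r=p-1}m_{2q}(x)\int k(x,y)\,m_{2r}(y)\,\mu_W(\dd y).
\]
This is the recursion obtained by cutting a rooted plane tree at the first edge of its root. So, with $\mathcal T_p$ the set of rooted plane trees with $p$ edges,
\begin{equation}\label{eq:moments}
\int t^{2p}\,\mu_k(\dd t)=\sum_{\mathsf T\in\mathcal T_p}\E\prod_{uv\in E(\mathsf T)}k(W_u,W_v).
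\end{equation}

Finally, we need the following case of the Kolmogorov--Rogozin inequality.

\begin{lemma}[\cite{Rog}]\label{lem:LO}
There is an absolute constant $C$ such that, for finitely many independent Bernoulli variables $\xi_j$ with means $p_j$ and for real numbers $f_j$,
\[
\prob\Big(\sum_jf_j\xi_j=0\Big)\le C\Big(\sum_{j:\,f_j\ne0}p_j\wedge(1-p_j)\Big)^{-1/2}.
\]
\end{lemma}

\section{Limiting spectral distribution: proof of Theorem \ref{thm:main}}\label{sec:lsd}

By Lemma~\ref{lem:conc} it is enough to study expected measures. We proceed in three steps.
\begin{enumerate}[leftmargin=2em]
\item \textbf{Truncation.} Isolating the heavy vertices costs no more than their density.
\item \textbf{The case $\alpha\le d$.} For bounded kernels we compute moments.
\item \textbf{The case $\alpha>d$.} We cut the torus into boxes.
\end{enumerate}
Nothing in this section uses the form of $\mu_W$ or of $\kappa$.

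\subsection{Truncation}

\begin{lemma}[Truncation]\label{lem:trunc}
For every kernel $k$, Borel set $B$ and $N$,
\[
d_K\big(\E\ESD(\A_N[k]),\E\ESD(\A_N[k_B])\big)\le\mu_W(B^c).
\]
Also $\E\ESD(\A_N[k_B])(s,\infty)\le\E\ESD(\A_N[k])(s,\infty)$ for $s>0$. The same statements hold on $\Lambda_L$.
\end{lemma}

\begin{proof}
The matrix $\A_N[k_B]$ is the principal submatrix of $\A_N[k]$ on $\{i:W_i\in B\}$, padded with zeros. The expected number of deleted rows is $n\mu_W(B^c)$. Apply Lemma~\ref{lem:matrix}(i).
\end{proof}

\subsection{The dense and critical cases}
For $\alpha<d$, the limit below is the one found in \cite[Section 4]{CHMS} through Gaussianisation. We need it under the sole assumption $c_N\to\infty$, so we give a direct proof.

\begin{proposition}\label{prop:dense}
Allow $\alpha$ to depend on $N$, and suppose that $\inf_N\alpha>0$ and $c_N\to\infty$ along a sequence of values of $N$. If $k$ is a bounded kernel, then $\E\ESD(\A_N[k])\to\mu_k$ weakly along this sequence.
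\end{proposition}

\begin{proof}
Let $k\le K$. Put $h_{ij}=\|i-j\|^{-\alpha}/c_N$ for $i\neq j$, and $h_{ii}=0$. The matrix $h$ is symmetric and stochastic, and $h_{ij}\le1/c_N$. For every $R\ge1$,
\[
\delta_N:=\sum_{j\ne0}h_{0j}\|j\|^{-\alpha}\le CR^d/c_N+R^{-\alpha},
\]
so $\delta_N\to0$.

\emph{Centring.} We have $n^{-1}\Tr(E^W\A_N[k])^2\le K^2\delta_N$. By Lemma~\ref{lem:matrix}(iii) we may replace $\A_N[k]$ by $X=\A_N[k]-E^W\A_N[k]$. For $i\ne j$ and $r\ge2$,
\begin{equation}\label{eq:entries}
E^W|X_{ij}|^r\le Kh_{ij}c_N^{1-r/2},\qquad
\big|E^WX_{ij}^2-k(W_i,W_j)h_{ij}\big|\le K^2h_{ij}\|i-j\|^{-\alpha}.
\end{equation}
The second bound holds because $|p(1-p)-u|\le u^2$ when $p=u\wedge1$ and $u\ge0$.

\emph{Moments.} Expand $n^{-1}\E\Tr X^\ell$ over closed walks, and group the walks by shape, that is, up to relabelling of the vertices. A shape contributes only if it traverses each of its edges at least twice. Suppose it has $v$ vertices and $e$ edges, so that $v-1\le e\le\ell/2$. Fix a spanning tree, bound $h$ by $1/c_N$ on the other $e-v+1$ edges, and sum out the tree from its leaves. By \eqref{eq:entries}, the contribution is at most
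\[
K^ec_N^{e-\ell/2}c_N^{-(e-v+1)}=K^ec_N^{v-1-\ell/2}.
\]
Only shapes with $v-1=e=\ell/2$ survive. These are the contour walks of the trees $\mathsf T\in\mathcal T_{\ell/2}$.

For such a tree, replacing each $E^WX_{ij}^2$ by $k(W_i,W_j)h_{ij}$ costs $O(\delta_N)$. Weights at distinct vertices are independent, so the contribution becomes
\[
\E\Big[\prod_{uv\in E(\mathsf T)}k(W_u,W_v)\Big]\cdot\frac1n\sum_{\iota\text{ injective}}\ \prod_{uv\in E(\mathsf T)}h_{\iota(u)\iota(v)},
\]
where $\iota$ maps the vertices of $\mathsf T$ to $\Ver_N$. The last factor is the probability that the $\mathsf T$-indexed random walk with transition matrix $h$ is injective. Two given vertices collide with probability at most $1/c_N$, so this factor tends to $1$.

Thus the odd moments tend to zero and the even ones tend to \eqref{eq:moments}. Since $\mu_k$ is symmetric and compactly supported, weak convergence follows.
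\end{proof}

\subsection{The sparse case}

\begin{proposition}\label{prop:sparse}
Let $\alpha>d$, $m\ge1$ and $L\le N/2$, and put $K_m=\sup\kappa^m$. Then
\[
d_K\big(\E\ESD(\Adj_N),\nu_L\big)\le2\mu_W(m,\infty)+K_mb_L+\frac{2dL}{N},
\]
where $b_L=L^{-d}\sum_{i\in\Lambda_L}\sum_{j\in\Z^d\setminus\Lambda_L}|i-j|^{-\alpha}$. Moreover, $b_L\to0$ as $L\to\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trunc}, replacing $\kappa$ by $\kappa^m$ on the torus and on the box costs at most $2\mu_W(m,\infty)$. Place $\lfloor N/L\rfloor^d$ disjoint translates of $\Lambda_L$ in the torus. They leave uncovered a fraction $\theta\le dL/N$ of the vertices.

Keep only the edges that lie within a single box. Inside a box the torus distance equals the $\ell^1$ distance. So the new matrix has expected ESD $(1-\theta)\nu_L+\theta\delta_0$, which is within $\theta$ of $\nu_L$.

The two matrices agree outside the rows and columns of uncovered vertices and of vertices with an edge leaving their box. The expected number of the latter is at most $nK_mb_L$, as one sees by lifting each pair $i,j$ to a pair of $\Z^d$ at the same distance. Lemma~\ref{lem:matrix}(i) gives the bound.

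Finally, $b_L=\sum_{j\ne0}|j|^{-\alpha}L^{-d}\#\{i\in\Lambda_L:i+j\notin\Lambda_L\}$, which tends to $0$ by dominated convergence.
\end{proof}

\subsection{Removing the truncation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $k$ be any kernel. Lemma~\ref{lem:trunc} and Proposition~\ref{prop:dense} give $d_K(\mu_{k^m},\mu_{k^{m'}})\le\mu_W(m,\infty)$ for $m'\ge m$. So $\mu_{k^m}$ has a $d_K$-limit, which we call $\mu_k$. Under the hypotheses of Proposition~\ref{prop:dense} on $\alpha$,
\begin{equation}\label{eq:denselimit}
\limsup_{N}d_L\big(\E\ESD(\A_N[k]),\mu_k\big)\le2\mu_W(m,\infty)\xrightarrow[m\to\infty]{}0 .
\end{equation}
In particular, the notation agrees with the earlier one when $k$ is bounded. Taking $\mu_{\sigma,\tau}=\mu_\kappa$ and using Lemma~\ref{lem:conc} proves (a).

(b) In Proposition~\ref{prop:sparse} let $N\to\infty$, then $L\to\infty$, then $m\to\infty$. This gives
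\[
\lim_{L}\limsup_{N}d_K(\E\ESD(\Adj_N),\nu_L)=0 .
\]
Hence both sequences are Cauchy for $d_K$ and have the same limit $\nu$. Now use Lemma~\ref{lem:conc} and $c_N\to c_\infty$.

(c) Let $\alpha_j\downarrow d$, so that $c_\infty(\alpha_j)\to\infty$. By (b) we can choose an increasing sequence $N_j$ such that, for the parameter $\alpha_j$,
\[
c_{N_j}\ge c_\infty(\alpha_j)/2,\qquad d_L\big(\E\ESD(\A_{N_j}),\mu^{(\alpha_j)}_{\sigma,\tau}\big)\le1/j .
\]
Then \eqref{eq:denselimit} applies along $(N_j)$, and the claim follows.
\end{proof}

\section{Tails and moments: proof of Theorem \ref{thm:tail}}\label{sec:tail}

We first transfer two matrix inequalities to the limit.

\begin{lemma}[Comparison]\label{lem:compare}
Let $k$ be a kernel and $s>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For every Borel set $B$, $\ \mu_{k_B}(s,\infty)\le\mu_k(s,\infty)\le\mu_{k_B}(s,\infty)+\mu_W(B^c)$.
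\item If $k=k_1+k_2$ for bounded kernels with $k_1k_2=0$, and $t\ge2\|k_2\|_*^{1/2}$, then
\[
\mu_{k_1}(s+t,\infty)\le\mu_k(s,\infty),\qquad\mu_k(s+t,\infty)\le\mu_{k_1}(s,\infty).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\alpha=d$ and use \eqref{eq:denselimit}. Part (i) is the limit of Lemma~\ref{lem:trunc}. In (ii) we have $\A_N[k]=\A_N[k_1]+\A_N[k_2]$. For $t'>t$, the expected fraction of eigenvalues of $\A_N[k_2]$ outside $[-t',t']$ tends to zero, by Lemma~\ref{lem:aek} and Proposition~\ref{prop:dense}. Apply Lemma~\ref{lem:matrix}(ii) with $M'=\pm\A_N[k_2]$. In both parts we first pass to the limit at continuity points, and then use right-continuity of the tails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Write $\mu=\mu_{\sigma,\tau}$ and $\ell(X)=\int_1^Xy^\sigma\mu_W(\dd y)$. Since $\kappa$ is increasing in each variable,
\begin{equation}\label{eq:norm}
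\|\kappa^X\|_*=X\ell(X).
\end{equation}
The measure $\mu$ is symmetric, as a limit of symmetric measures. So the statement on moments follows from the one on tails.

\smallskip
\textbf{Step 1: $\sigma>\beta$.} Put $\theta=1+\sigma-\beta$. Then $X\ell(X)\le CX^\theta$. Lemma~\ref{lem:aek} and Lemma~\ref{lem:compare}(i) with $B=[1,X]$ give
\[
\mu\big(2\sqrt{C}X^{\theta/2},\infty\big)\le X^{-\beta}.
\]
Hence $F(s)=s^{2\beta/\theta}\mu(s,\infty)$ is bounded.

Next take $B=[X,Xm]$ with $X\ge1$, and substitute $W_u=Xw_u$ in \eqref{eq:moments}. Each of the $p+1$ vertices gives a factor $X^{-\beta}$, and each of the $p$ edges gives a factor $X^{1+\sigma}$. So for $p\ge1$ the $2p$-th moment of $\mu_{\kappa_B}$ is $X^{-\beta}X^{\theta p}$ times that of $\mu_{\kappa^m}$. Both measures are symmetric and compactly supported. Therefore, for $s>0$,
\[
\mu\big(sX^{\theta/2},\infty\big)\ge\mu_{\kappa_B}\big(sX^{\theta/2},\infty\big)=X^{-\beta}\mu_{\kappa^m}(s,\infty).
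\]
Letting $m\to\infty$ shows that $F$ is non-decreasing. It is not identically zero, because $\mu_{\kappa^2}$ has a positive second moment and $\mu(s,\infty)\ge\mu_{\kappa^2}(s,\infty)$. So $F$ has a limit $C_{\sigma,\tau}\in(0,\infty)$.

\smallskip
\textbf{Step 2: $\sigma\le\beta$, reduction to a bipartite kernel.} Now $\ell(X)\to\beta/(\beta-\sigma)$ if $\sigma<\beta$, and $\ell(X)=\beta\log X$ if $\sigma=\beta$. In both cases $\ell$ is slowly varying and
\begin{equation}\label{eq:small}
X^{\sigma-\beta}/\ell(X)\to0 .
\end{equation}
Put $s_X=\sqrt{X\ell(X)}$. Inverting this relation shows that it suffices to prove
\begin{equation}\label{eq:tailgoal}
X^\beta\mu(s_X,\infty)\to1\qquad\text{as }X\to\infty .
\end{equation}

Fix $\eps<1/16$. Call the weights in $\mathcal L=[1,\eps X]$ light and those in $\mathcal H=(\eps X,X/\eps]$ heavy. Write $\kappa^{X/\eps}=k_1+k_2$, where $k_1$ is the restriction to pairs with one light and one heavy weight. By \eqref{eq:norm} and \eqref{eq:small}, for large $X$,
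\[
\|k_2\|_*\le\max\big\{\eps X\ell(X),\,(X/\eps)^{1+\sigma}(\eps X)^{-\beta}\big\}\le\eps s_X^2 .
\]
Lemma~\ref{lem:compare} then gives
\begin{equation}\label{eq:sandwich}
\mu_{k_1}\big((1+2\sqrt\eps)s_X,\infty\big)\le\mu(s_X,\infty)\le\mu_{k_1}\big((1-2\sqrt\eps)s_X,\infty\big)+\eps^\beta X^{-\beta}.
\end{equation}

\smallskip
\textbf{Step 3: stars dominate.} On $\mathcal H\times\mathcal L$ we have $k_1(x,y)=xy^\sigma$. For $p\ge1$, formula \eqref{eq:moments} is therefore a sum over trees $\mathsf T\in\mathcal T_p$ and over the choice of which colour class of $\mathsf T$ is heavy. Each term is a product over the vertices:
\begin{itemize}[leftmargin=2em]
\item a heavy vertex of degree $j$ gives $\gamma_jX^{j-\beta}$, where $\gamma_j=\beta\int_\eps^{1/\eps}w^{j-\beta-1}\dd w$;
\item a light vertex of degree $j$ gives at most $X^{\sigma(j-1)}\ell(X)$, and a light leaf gives exactly $\ell(\eps X)\sim\ell(X)$.
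\end{itemize}
The degrees in each colour class sum to $p$. So a term with $h$ heavy vertices is at most a constant, depending on $p$, $\beta$ and $\eps$, times
\[
X^{p-\beta h}X^{\sigma(h-1)}\ell(X)^{p+1-h}=s_X^{2p}X^{-\beta}\big(X^{\sigma-\beta}/\ell(X)\big)^{h-1}.
\]
By \eqref{eq:small}, only $h=1$ matters. There are exactly two such terms: the star with a heavy centre, rooted either at the centre or at a light leaf. Hence
\[
X^\beta\int(t/s_X)^{2p}\mu_{k_1}(\dd t)\to2\gamma_p\qquad(p\ge1).
\]

Let $\rho_X$ be the image of $X^\beta\mu_{k_1}$ under $t\mapsto t/s_X$. Let $\rho$ be the sum of the images of $\beta w^{-\beta-1}\one_{(\eps,1/\eps]}\dd w$ under $w\mapsto\sqrt w$ and $w\mapsto-\sqrt w$. All moments of $t^2\rho_X(\dd t)$ converge to those of the compactly supported measure $t^2\rho(\dd t)$, so these finite measures converge weakly. Integrating $t^{-2}\one_{t>r}$ gives
\[
X^\beta\mu_{k_1}(rs_X,\infty)\to r^{-2\beta}-\eps^\beta\qquad\text{for }\sqrt\eps<r<1/\sqrt\eps .
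\]
Inserting this in \eqref{eq:sandwich} and letting $\eps\downarrow0$ proves \eqref{eq:tailgoal}.
\end{proof}

\section{Absolute continuity and Stieltjes transform: proof of Theorem \ref{thm:stieltjes}}\label{sec:stieltjes}

\begin{proof}[Proof of Theorem~\ref{thm:stieltjes}]
Symmetry was noted above. Write $\St=\St_{\mu_{\sigma,\tau}}$ and $a_m=a_{\kappa^m}$. Then $|a_m(z,x)|\le1/\Im z$ and $\int a_m(z,x)\mu_W(\dd x)\to\St(z)$. Consequently,
\[
J_m(z):=\int_1^m\Im a_m(z,y)\,\mu_W(\dd y)\longrightarrow\Im\St(z)>0 .
\]

\textbf{Step 1: an a priori bound.} Let $x\le m$. Since $\kappa(x,y)\ge x$, the imaginary part of $z+\int\kappa^m(x,y)a_m(z,y)\mu_W(\dd y)$ is at least $xJ_m(z)$. The equation for $a_m$ gives
\begin{equation}\label{eq:apriori}
|a_m(z,x)|\le\frac1{xJ_m(z)}\qquad(x\le m).
\end{equation}
Integrating over $[1,m]$ yields $J_m(z)^2\le\E[W_0^{-1}]=(\tau-1)/\tau$. Thus $\Im\St\le\sqrt{(\tau-1)/\tau}$ on $\C^+$. Absolute continuity and the bound on the density follow by Stieltjes inversion.

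\smallskip
\textbf{Step 2: existence.} For fixed $z$ and large $m$, the functions $y\mapsto y\,a_m(z,y)\one_{y\le m}$ are uniformly bounded, by \eqref{eq:apriori}. Choose a subsequence along which they converge weak-$*$ in $L^\infty(\mu_W)$ for every $z$ in a countable dense set $D\subset\C^+$.

By \eqref{eq:kappabounds}, the function $y\mapsto\kappa(x,y)/y$ is bounded. So the integrals $\int\kappa^m(x,y)a_m(z,y)\mu_W(\dd y)$ converge for every $x$ and every $z\in D$. By the equation, so does $a_m(z,x)$. Vitali's theorem extends the convergence to all $z\in\C^+$. The limit $a$ is analytic in $z$ and Borel in $x$.

For fixed $z,x$ and large $m$, the integrands $\kappa^m(x,y)a_m(z,y)$ are uniformly bounded, by \eqref{eq:kappabounds} and \eqref{eq:apriori}. Bounded convergence gives \eqref{eq:qve}, with an absolutely convergent integral, as well as the formula for $\St$. Since $\Im a\ge0$, equation \eqref{eq:qve} forces $\Im a>0$. Each $a_m$ is purely imaginary on the imaginary axis by symmetry, and hence so is $a$.

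\smallskip
\textbf{Step 3: uniqueness.} Take two solutions. At $z=\mathrm i\eta$ write them as $\mathrm iv$ and $\mathrm i\tilde v$, with $v,\tilde v>0$. Then
\begin{equation}\label{eq:real}
\eta v(x)+\int\kappa(x,y)v(x)v(y)\,\mu_W(\dd y)=1,
\end{equation}
and likewise for $\tilde v$. In particular, $\kappa(x,y)v(x)v(y)$ is $\mu_W^{\otimes2}$-integrable, and so is its analogue for $\tilde v$.

Subtract the two equations, multiply by $s(x)=\operatorname{sgn}(v(x)-\tilde v(x))$ and integrate. By symmetry of $\kappa$,
\[
\eta\int|v-\tilde v|\,\dd\mu_W+\frac12\iint\kappa(x,y)\big(v(x)v(y)-\tilde v(x)\tilde v(y)\big)\big(s(x)+s(y)\big)\,\dd\mu_W^{\otimes2}=0 .
\]
If $s(x)+s(y)>0$, then $v\ge\tilde v$ at both $x$ and $y$. If $s(x)+s(y)<0$, then $v\le\tilde v$ at both. So the second integrand is non-negative, and $v=\tilde v$ almost everywhere. By \eqref{eq:real}, $v=\tilde v$ everywhere. The identity theorem extends the equality to all $z\in\C^+$.
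\end{proof}

\section{Atoms: proof of Theorem \ref{thm:atoms}}\label{sec:atoms}

Throughout this section $\alpha>d$. Convergence in $d_K$ implies that, for every $\lambda\in\R$,
\begin{equation}\label{eq:atomlimit}
\nu(\{\lambda\})=\lim_L\nu_L(\{\lambda\})=\lim_N\E\ESD(\Adj_N)(\{\lambda\}).
\end{equation}
By \eqref{eq:kappabounds} and the inequality $1\wedge u\le u^\theta$, the graph on $\Z^d$ satisfies
\begin{equation}\label{eq:degree}
|j|^{-\alpha\beta}\le\prob(0\leftrightarrow j\mid W_0=w)\le C(w,\theta)\,|j|^{-\alpha\theta}\qquad\text{for }0<\theta<1\wedge\beta .
\end{equation}
These events are independent given $W_0$. So the degree is finite if $\alpha\beta>d$ and infinite otherwise.

\subsection{Finite degrees}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}(a)]
Eigenvalues of finite graphs are totally real algebraic integers. By \eqref{eq:atomlimit}, so are all atoms of $\nu$.

Conversely, every totally real algebraic integer $\lambda$ is an adjacency eigenvalue of a finite tree $H$ \cite{Sal}. Let $\phi$ be an eigenvector. Choose points $x_u,y_u\in\Z^d$, for $u\in V(H)$, at mutual distances at least $2$. Let $Q$ be the set of these points and $Q'$ the set of their lattice neighbours. Fix $w_0>1$ with $w_0^{1+\sigma}<2^\alpha$. Let $\mathcal E$ be the event that
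\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item all weights in $Q$ are at most $w_0$;
\item the edges inside $Q$ are exactly $x_ux_v$ and $y_uy_v$ for $uv\in E(H)$;
\item every vertex of $Q'$ is joined to every vertex of $Q$;
\item no vertex $j\notin Q\cup Q'$ is joined to $Q$.
\end{enumerate}
Condition on weights in $Q$ satisfying (i). Then (ii), (iii) and the requirements in (iv) for the different $j$ are independent. Each has positive probability, because $p_{ij}>0$ always, and $p_{ij}<1$ when $|i-j|\ge2$ and $W_i,W_j\le w_0$. The failure probabilities in (iv) are summable, by \eqref{eq:degree} with $\theta>d/\alpha$. Hence $\prob(\mathcal E)>0$.

On $\mathcal E$, the function $\sum_u\phi(u)(\delta_{x_u}-\delta_{y_u})$ is an eigenfunction with eigenvalue $\lambda$, since the two copies cancel at each vertex of $Q'$. It remains one in every induced subgraph containing $Q$. If $Q$ fits in a cube of side $R$, then $\Lambda_L$ contains $\lfloor L/R\rfloor^d$ disjoint translates of $Q$. By \eqref{eq:atomlimit}, $\nu(\{\lambda\})\ge\prob(\mathcal E)R^{-d}>0$.
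\end{proof}

\subsection{Absence of atoms}
Fix $\lambda\in\R$. For a finite vertex set $V$, let $\Adj_V$ be the adjacency matrix of the subgraph induced on $V$. Let $\mathcal K(V)=\ker(\Adj_V-\lambda)$, with vectors extended by zero, and let $P^V$ be the orthogonal projection onto $\mathcal K(V)$.

\begin{lemma}[Adding a vertex]\label{lem:add}
Let $x\notin V$, and let $\xi\in\{0,1\}^V$ indicate the neighbours of $x$. If $\xi\not\perp\mathcal K(V)$, then $\mathcal K(V\cup\{x\})$ is a hyperplane in $\mathcal K(V)$. Otherwise $\mathcal K(V)$ is a subspace of $\mathcal K(V\cup\{x\})$ of codimension at most one. In both cases,
\[
\sum_j\big|P^{V\cup\{x\}}_{jj}-P^V_{jj}\big|\le1 .
\]
\end{lemma}

\begin{proof}
The vectors of $\mathcal K(V\cup\{x\})$ that vanish at $x$ are exactly the vectors of $\mathcal K(V)$ orthogonal to $\xi$. Every $f\in\mathcal K(V\cup\{x\})$ satisfies $(\Adj_V-\lambda)f|_V+f(x)\xi=0$. If $\xi\not\perp\mathcal K(V)$, pairing this with $\mathcal K(V)$ forces $f(x)=0$. This proves the first two claims. The two projections therefore differ by plus or minus a projection of rank at most one.
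\end{proof}

We now work on the torus. The variables $T_i=W_i^{-\beta}$ are uniform on $(0,1)$. For $t\in[0,1]$ put
\[
V_t=\{i:T_i>t\},\qquad\varphi(t)=n^{-1}\E\dim\mathcal K(V_t).
\]
Thus $\varphi(0)=\E\ESD(\Adj_N)(\{\lambda\})$ and $\varphi(1)=0$. As $t$ increases, the vertices leave $V_t$ one at a time, the heaviest first. Summing the resulting changes of dimension and using translation invariance, we obtain
\begin{equation}\label{eq:russo}
\varphi(t')-\varphi(t)=\int_t^{t'}D(u)\,\dd u,\qquad
D(u)=\E\big[\dim\mathcal K(V_u\setminus\{0\})-\dim\mathcal K(V_u\cup\{0\})\,\big|\,T_0=u\big].
\end{equation}
Let $\xi$ indicate the neighbours of $0$. By Lemma~\ref{lem:add}, $|D|\le1$ and
\begin{equation}\label{eq:D}
D(u)\ge1-2q(u),\qquad\text{where }q(u)=\prob\big(\xi\perp\mathcal K(V_u\setminus\{0\})\,\big|\,T_0=u\big).
\end{equation}
To bound $q$ we need to know that the eigenspace does not concentrate in a small part of the torus.

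\begin{lemma}[Spreading of eigenspaces]\label{lem:variance}
For $g:\Ver_N\to[0,\infty)$ and $t\in[0,1]$, the variable $Z=\sum_jg(j)P^{V_t}_{jj}$ satisfies
\[
\E Z=\varphi(t)\|g\|_1,\qquad\Var Z\le2\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
Translation invariance gives $\E P^{V_t}_{jj}=\varphi(t)$. It also shows that the variables $Z_x=\sum_jg(j-x)P^{V_t}_{jj}$ all have the law of $Z$.

Resample the variable $\omega_v$ of \eqref{eq:exposure}, and let $\Delta_v$ be the resulting change in the diagonal of $P^{V_t}$. The space $\mathcal K(V_t\setminus\{v\})$ does not change, so $\|\Delta_v\|_1\le2$ by Lemma~\ref{lem:add}. The Efron--Stein inequality \cite{BLM} and Young's convolution inequality give
\[
n\Var Z=\sum_x\Var Z_x\le\frac12\sum_v\E\sum_x\Big(\sum_jg(j-x)\Delta_v(j)\Big)^2\le\frac12\sum_v\|g\|_2^2\,\E\|\Delta_v\|_1^2\le2n\|g\|_2^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:kill}
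There is $\eps_0=\eps_0(d,\sigma)>0$ with the following property. Let $\beta<1$, $0<\alpha-d\le\eps_0(1-\beta)$ and $t_0>0$. For all large $N$ and all $t\in[t_0,1)$,
\[
\varphi(t)\ge t/2\quad\Longrightarrow\quad q(t)\le1/4 .
\]
\end{lemma}

\begin{proof}
We take $\eps_0\le\min\{1,d/(2+\sigma)\}$. In this proof the constants $c,C$ depend only on $d$. Put
\[
Y=t^{-1/\beta},\qquad R=(2Y^{2+\sigma})^{1/d},\qquad g(j)=Y\|j\|^{-\alpha}\one_{\|j\|\ge R}.
\]
If $T_0=t$, then $W_0=Y$, and every $j\in V_t$ has $W_j<Y$. Since $R^\alpha\ge R^d\ge2Y^{1+\sigma}$,
\begin{equation}\label{eq:pbounds}
g(j)\le p_{0j}\le1/2\qquad\text{for }j\in V_t\text{ with }\|j\|\ge R .
\end{equation}

The radius $R$ is bounded for $t\ge t_0$, and $d<\alpha\le d+1$. Comparing sums with integrals gives, for large $N$ and uniformly in $t\ge t_0$,
\[
\|g\|_1\ge\frac{c\,YR^{d-\alpha}}{\alpha-d},\qquad\|g\|_2^2\le CY^2R^{d-2\alpha}.
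\]
Our assumption on $\alpha-d$ gives $R^{d-\alpha}\ge\frac12Y^{-(1-\beta)}$, and we also have $R^d\ge Y^{2\beta}$. Suppose that $\varphi(t)\ge t/2=Y^{-\beta}/2$. Lemma~\ref{lem:variance} then yields
\[
\E Z\ge\frac{c\,Y^{1-\beta}R^{d-\alpha}}{\alpha-d}\ge\frac{c}{\eps_0},\qquad
\frac{\Var Z}{(\E Z)^2}\le C(\alpha-d)^2Y^{2\beta}R^{-d}\le C\eps_0^2 .
\]

Let $Z'=\sum_jg(j)P^{V_t\setminus\{0\}}_{jj}$. Since $g\le1$, Lemma~\ref{lem:add} gives $Z'\ge Z-1$. By Chebyshev's inequality, if $\eps_0$ is small, then $Z'\ge c/\eps_0$ with probability at least $1-C\eps_0^2$. The variable $Z'$ does not involve $W_0$ or the edges at $0$, so this estimate also holds given $T_0=t$.

Now condition on $T_0=t$, on all other weights, and on all edges not incident to $0$. A generic vector $f\in\mathcal K(V_t\setminus\{0\})$ satisfies $f(j)\ne0$ whenever $P^{V_t\setminus\{0\}}_{jj}>0$. Diagonal entries of a projection are at most $1$, so \eqref{eq:pbounds} gives
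\[
\sum_{j:\,f(j)\ne0}p_{0j}\wedge(1-p_{0j})\ge Z'.
\]
By Lemma~\ref{lem:LO}, the conditional probability that $\xi\perp f$ is at most $C/\sqrt{Z'}$. Altogether $q(t)\le C\eps_0^2+C\sqrt{\eps_0}$, which is at most $1/4$ for small $\eps_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}(b)]
Note that $2-\tau=1-\beta$. Suppose that $\nu(\{\lambda\})>0$, and set $t_0=\nu(\{\lambda\})/4$. For large $N$ we have $\varphi(0)\ge2t_0$ by \eqref{eq:atomlimit}. Since $|D|\le1$, it follows that $\varphi(t_0)\ge t_0$.

The Lipschitz function $\psi(t)=\varphi(t)-t/2$ is thus positive at $t_0$. By \eqref{eq:russo}, \eqref{eq:D} and Lemma~\ref{lem:kill}, we have $\psi'(t)\ge0$ for almost every $t\in[t_0,1]$ at which $\psi(t)\ge0$. Hence $\psi$ stays positive on $[t_0,1]$. This contradicts $\psi(1)=-1/2$.
\end{proof}

\subsection{Atoms with infinite degrees}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}(c)]
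Since $\alpha\beta=d$, the variables $\rho_i=W_i^{1/\alpha}$ satisfy $\prob(\rho_i>r)=r^{-d}$ for $r\geq1$, whatever the value of $\alpha$. On $\Z^d$,
\[
p_{ij}=1\wedge\big(\kappa(\rho_i,\rho_j)/|i-j|\big)^\alpha .
\]
Fix a large $r$. Let $\Gamma_\alpha$ be the subgraph induced on $\{i:\rho_i\le r\}$. Let $\Gamma_\infty$ be the graph on the same set in which $i$ and $j$ are joined when $\kappa(\rho_i,\rho_j)\ge|i-j|$.

Let $e$ be a lattice neighbour of $0$. Call $0$ and $e$ \emph{twins} if both belong to the graph and they have the same neighbours outside $\{0,e\}$. They are always adjacent, so in that case $\delta_0-\delta_e$ is an eigenfunction with eigenvalue $-1$.

We first bound the probability of twins in $\Gamma_\infty$, with constants depending only on $d$ and $\sigma$. Put $\eps=1/\log r$. With probability at least $c\eps^2$ we have $\rho_0,\rho_e\le1+\eps$. Condition on such values. By \eqref{eq:kappabounds}, a vertex $j\notin\{0,e\}$ can be joined to exactly one of $0,e$ only if
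\[
\rho_j\le r\qquad\text{and}\qquad(|j|-1)(1+\eps)^{-(\sigma\vee1)}\le\rho_j<|j|+1 .
\]
These events are independent, and they are empty for $|j|>Cr$. The probability of the $j$-th one is at most
\[
\min\big\{1-(|j|+1)^{-d},\ C|j|^{-d}(\eps+|j|^{-1})\big\}.
\]
So the probabilities are bounded away from $1$, and their sum is at most $C(1+\eps\log r)=2C$. Hence $0$ and $e$ are twins in $\Gamma_\infty$ with probability at least $c_1/\log^2r$, where $c_1=c_1(d,\sigma)>0$.

Choose $r$ so large that $c_1/(4\log^2r)>r^{-d}$. Keep the $\rho_i$ and $U_{ij}$ fixed and let $\alpha\to\infty$. Then $p_{ij}\to\one\{\kappa(\rho_i,\rho_j)\ge|i-j|\}$. For $\alpha\ge d+1$ and $\rho_i,\rho_j\le r$ we also have $p_{ij}\le(r^{1+\sigma}/|i-j|)^{d+1}$. By dominated convergence, the edges at $0$ and $e$ agree in $\Gamma_\alpha$ and $\Gamma_\infty$ with probability tending to one. So for $\alpha\ge\alpha_0(d,\sigma)$ the probability of twins in $\Gamma_\alpha$ is at least $c_1/(2\log^2r)$.

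For even $L$, the box $\Lambda_L$ contains $L^d/2$ disjoint translates of $\{0,e\}$. The expected multiplicity of $-1$ in the restriction of $\Gamma_\alpha$ to $\Lambda_L$ is therefore at least $c_1L^d/(4\log^2r)$. By Lemma~\ref{lem:add}, restoring a vertex with $\rho_i>r$ lowers the multiplicity by at most one. Thus
\[
\nu_L(\{-1\})\ge\frac{c_1}{4\log^2r}-r^{-d}>0
\]
for all even $L$, and \eqref{eq:atomlimit} completes the proof.
\end{proof}

\end{document}
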